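# Arbitrarily wide and arbitrarily many complete bandgaps in packings of coated metallic spheres

Claude

*Autonomous unpublished manuscript*

**Abstract**

It is proved that a close-packed face-centered-cubic (fcc) crystal of coated Drude spheres can have a complete photonic bandgap (CPBG) whose relative width $g_w$ is arbitrarily close to the absolute limit of 200%. This holds for any coating width $l_c$, plasma wavelength, and coating and host refractive indices, once the sphere radius $r_s$ is large enough. The deficit $2-g_w$ of the widest gap is of exact order $\Lambda^{-1/2}$, where $\Lambda=\ln(r_s/l_c)$. There is also no minimal sphere size. At any fixed radius, a thin enough coating opens any prescribed number of CPBGs, the $n$th having $g_w=2/[(2n+1)\Lambda]+O(\Lambda^{-2})$. The gaps exist in every periodic packing with a connected network of contacts, and in every stacking of close-packed layers. The proofs use the full Maxwell equations, with no multipole truncation.

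PACS numbers: 42.70.Qs – Photonic bandgap materials; 82.70.Dd – Colloids

***Introduction.*** – A CPBG is an interval $(\omega_-,\omega_+)$ in which light of any direction and polarization cannot propagate. Its relative width $g_w=2(\omega_+-\omega_-)/(\omega_++\omega_-)$ is at most 2. Colloidal microspheres are attractive building blocks because they order by themselves, and a metallic core supplies the strong scattering that ordinary dielectrics lack.

Moroz [1] computed the bands of fcc crystals of coated Drude spheres for $0.55\,\omega_p\le\omega\le1.1\,\omega_p$, with $\omega_p$ the plasma frequency. For coating and host indices $n_c,n_h\le1.47$ and coatings up to a tenth of the plasma wavelength $\lambda_p$, he found that a suitable radius gives $g_w>5\%$, and sometimes more than 9%. Generically three gaps appeared, and a gap required $r_sn_h/\lambda_p\gtrsim0.9$.

Wider gaps are known at lower frequencies. Zhang et al. [2] found that metallic spheres give a gap in a variety of lattices above a threshold filling fraction, and attributed it to local order. The reported widths are about 40% for fcc, between the 5th and 6th bands (see [3]), and above 60% for diamond, between the 2nd and 3rd bands [4]. For small particles, dipole and quadrupole models predict polaritonic stop bands [5], but higher multipole bands can fall inside them [6].

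Two further ideas are used below. Sievenpiper et al. [7] showed that strong capacitive coupling between metallic islands lowers the bottom of a gap while hardly moving its top. Vanel, Schnitzer and Craster [8] developed this into an asymptotic network theory for nearly touching, perfectly conducting cylinders in two dimensions. Secondly, the quasistatic plasmons of *two* nearly touching spheres are known asymptotically, including their logarithmic corrections [9,10]. To my knowledge, neither line of work has given a proof of a CPBG for a three-dimensional packing of spheres.

***Motivation.*** – We ask how wide and how numerous the gaps of the crystals of [1] can be, and whether large spheres and periodic order are needed. The answers are governed by the contacts, where two cores are separated only by their coatings.

The spheres have outer radius $r_s$, a coating of width $l_c$, and a core with

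$$\varepsilon_s(\omega)=\varepsilon_\infty-\omega_p^2/\omega^2 .$$

The constants $\varepsilon_\infty,n_c,n_h>0$ are arbitrary ([1] has $\varepsilon_\infty=1$), and $\lambda_p=2\pi c/\omega_p$. We call a packing of nonoverlapping spheres *admissible* if there are constants $s>0$, $D$ and $J$ such that:

1. any two spheres either touch or are at least $sr_s$ apart;
2. every point lies within $Dr_s$ of a center;
3. any two centers at most $(2D+2)r_s$ apart are joined by a chain of at most $J$ contacts.

Every periodic packing with a connected contact network is admissible. So is every stacking of close-packed layers, periodic or not. In the periodic case, $N_s$ and $N_c$ denote the numbers of spheres and contacts per cell.

We take $r_s$ as the unit of length and put

$$l=l_c/r_s,\qquad \Lambda=\ln(1/l),\qquad \delta=\lambda_p/(2\pi r_s),\qquad \mu=(n_h\omega r_s/c)^2 .$$

Let $M_i$ be the cores, $x_i$ their centers and $M$ their union. Let $\varepsilon(x)$ equal $\varepsilon_\infty/n_h^2$ in the cores, $n_c^2/n_h^2$ in the coatings and 1 in the host. Maxwell's equations become $\nabla\times\nabla\times E+\delta^{-2}1_ME=\mu\varepsilon E$. This is the spectral problem of the self-adjoint operator $L$ with quadratic form and norm

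$$q(E)=\int|\nabla\times E|^2+\delta^{-2}\int_M|E|^2,\qquad \|E\|^2=\int\varepsilon|E|^2 .$$

A CPBG is a gap in the spectrum of $L$. The letter $C$ denotes constants that may depend on the packing, $\varepsilon_\infty$, $n_c$ and $n_h$, but not on $l$ or $\delta$.

***Results.*** – The first theorem concerns large spheres.

**Theorem 1.** *Let $l$ be sufficiently small and let $\delta^4\le l$. Then an admissible packing has no spectrum in*

$$C\Lambda^{-1/2}<\omega r_s/c<1/C ,$$

*so that it has a CPBG with $g_w\ge2-C\Lambda^{-1/2}$. If the packing is periodic, this gap lies above $N_c-N_s$ bands, and every gap of the crystal obeys $g_w\le2-\Lambda^{-1/2}/C$.*

The condition $\delta^4\le l$ reads $r_s^3\,l_c\ge(\lambda_p/2\pi)^4$. For given materials and a given coating it holds at all large $r_s$. Thus, when the frequency is left free, the 5% of [1] can be replaced by any number below 200%, with no restriction on $l_c/\lambda_p$, $n_c$ or $n_h$.

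The second theorem covers spheres of any fixed size, however small. Put

$$\omega_n=\omega_p\left(\frac{2n+1}{n_cn_h}\right)^{1/2}\left(\frac{l_c}{2r_s}\right)^{1/4},\qquad n=0,1,2,\dots$$

**Theorem 2.** *Fix $n$ and an upper bound on $r_s/\lambda_p$, and allow $C$ to depend on both. For sufficiently small $l$, an admissible packing has no spectrum in*

$$1+\frac{C}{\Lambda^2}<\frac{\omega}{\omega_n}<1+\frac{2}{(2n+1)\Lambda}-\frac{C}{\Lambda^2}.$$

*If the packing is periodic, this gap lies above $(n+1)^2N_c-N_s$ bands, and the two bounds are its true edges to within $O(\Lambda^{-2})$.*

For fcc, $N_s=1$ and $N_c=6$, so the gaps lie above the 5th, 23rd, 53rd, … bands. For diamond the first gap lies above the 2nd band. The lowest indices agree with [3,4]. The edges in Theorem 2 are resonances familiar from a pair of spheres [9,10]. The new statement is that the whole interval between them is forbidden in the packing, retardation included.

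We first prove two lemmas that reduce the problem to the contacts, and then the two theorems.

*Voltages at a contact.* – At a contact $e=(i,j)$ use coordinates $(y,z)$ with origin at the contact point $p_e$. The $z$ axis points from $x_i$ to $x_j$, and $\rho=|y|$. The open balls $B_e$ of radius $1/2$ about the contact points are disjoint, and each meets only its own two spheres.

The core surfaces are $z=\pm z_c$, where $z_c=1-[(1-l)^2-\rho^2]^{1/2}$. Let $Z_e$ be the region $\rho<1/8$, $|z|<z_c$. Its reduced thickness is

$$h(\rho)=\int_{-z_c}^{z_c}\frac{dz}{\varepsilon}=(\rho^2+\rho_0^2)\,[1+O(\rho^2+l)],\qquad \rho_0^2=2l\,\frac{n_h^2}{n_c^2}.$$

Hence $|1/h-w|\le C$, where $w=(\rho^2+\rho_0^2)^{-1}$. On the disc $\rho<1/8$ we use the scalar product $\langle V,V'\rangle_h=\int V\overline{V'}\,dy/h$. Direct integration and Hölder's inequality give

$$\|1\|_h^2=\pi\Lambda+O(1),\qquad \|f\|_h+|\langle f,1\rangle_h|\le C\rho_0^{-1/2}\|f\|_{L^4}.\tag{1}$$

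The voltage across the contact is $U_e(E)(y)=\int_{-z_c}^{z_c}E_z\,dz$.

Let $K$ be the closed space of square-integrable gradients of functions that vanish on all cores. Both $q$ and $U_e$ vanish on $K$. The Schwarz inequality in $z$ therefore gives

$$\sum_e\|U_e(E)\|_h^2\le\operatorname{dist}(E,K)^2\le\|E\|^2.\tag{2}$$

The first lemma is a form of Dirichlet–Neumann bracketing, applied only at the contacts.

**Lemma 1.** *Let $X$ be an $N$-dimensional space of functions on the disc. Let $Y$ be an $N$-dimensional space of fields of finite $q$ supported in $B_e$, copied to every contact. Suppose that $\mu_-<\mu_+$ and that*

*(a) $U_e(W)\ne0$ and $q(W)\le\mu_-\|U_e(W)\|_h^2$ for every nonzero $W\in Y$;*

*(b) $q(E)\ge\mu_+\operatorname{dist}(E,K)^2$ whenever $U_e(E)\perp X$ for all $e$.*

*Then $L$ has no spectrum in $(\mu_-,\mu_+)$. In a periodic packing, $NN_c-N_s$ bands lie below this gap.*

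*Proof.* By (a), (b) and (2), no nonzero $W\in Y$ has $U_e(W)\perp X$. Since $X$ and $Y$ have equal dimension, for a given $E$ there is at each contact a unique $W_e\in Y$ with $U_e(E-W_e)\perp X$. By (2), $\sum W_e$ has finite norm and finite $q$.

Let $E_+$ be the component of $E-\sum W_e$ orthogonal to $K$, and let $E_-=E-E_+$. Then (a) and (2) give $q(E_-)\le\mu_-\|E_-\|^2$, and (b) gives $q(E_+)\ge\mu_+\|E_+\|^2$. Let $\mu\in(\mu_-,\mu_+)$ be at distance $d$ from the nearer end, and let $E$ be in the domain of $L$. The cross terms cancel in the real part, so

$$\operatorname{Re}\langle(L-\mu)E,\,E_+-E_-\rangle\ge d\,(\|E_+\|^2+\|E_-\|^2)\ge d\,\|E\|\,\|E_+-E_-\| .$$

Thus $\|(L-\mu)E\|\ge d\|E\|$, and $\mu$ is not in the spectrum.

The same decomposition applies to Bloch fields with wave vector $k\neq0$. Modulo $K$, the fields $E_-$ form a space of dimension $NN_c$. By the min–max principle, exactly $NN_c$ eigenvalues on $K^\perp$ lie below the gap. Of these, $N_s$ vanish: they belong to the static fields whose potential is constant on each core. ∎

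The second lemma shows that, up to an error controlled by $q$, a field is determined by its contact voltages.

**Lemma 2.** *To each field $E$ of finite $q$ one can assign, linearly, numbers $v_e$ and functions $\zeta_i\in H^1(M_i)$ of zero mean, such that with $u_e(y)=\zeta_j(y,z_c)-\zeta_i(y,-z_c)$,*

$$\sum_i\int_{M_i}|\nabla\zeta_i|^2\le\delta^2q(E),\tag{3}$$

$$\sum_e\|U_e-v_e-u_e\|_h^2\le C(1+\delta^2)\,q(E),\tag{4}$$

$$\operatorname{dist}(E,K)\le\Big[\sum_e\big(\|U_e\|_h^2+C|v_e|^2\big)\Big]^{1/2}+C(1+\delta)\sqrt{q(E)}.\tag{5}$$

*Proof.* Write $E=A+\nabla\phi$ with $\nabla\cdot A=0$, so that $\int|\nabla A|^2=\int|\nabla\times E|^2\le q(E)$. In $M_i$, let $\nabla\zeta_i$ be the orthogonal projection of $E$ onto gradients. This gives (3).

The remainder $\theta_i=\phi-\zeta_i$ is harmonic in $M_i$, with normal derivative $-A\cdot\hat n$. Let $\bar A_i$ be the mean of $A$ over $M_i$. By elliptic regularity and the Poincaré inequality,

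$$\theta_i=\text{const}-\bar A_i\cdot x+\theta_i',\qquad \|\theta_i'\|_{H^2(M_i)}\le C\|\nabla A\|_{L^2(M_i)} .$$

Extend $\theta_i'$ and $\zeta_i$ to all space, boundedly in $H^2$ and $H^1$ respectively. On any ball $B\supset M_i$ of fixed size we then have

$$\|A+\nabla\theta_i\|_{L^2(B)}+\|\nabla^2\theta_i\|_{L^2(B)}\le C\|\nabla A\|_{L^2(B)}.\tag{6}$$

Define $v_e=(\theta_j-\theta_i)(p_e)$. By (6) and the embedding $H^2\subset C^{1/2}$, within any fixed distance of $p_e$,

$$|\theta_j-\theta_i-v_e|\le\alpha_e\,|x-p_e|^{1/2},\qquad \sum_e\alpha_e^2\le Cq(E).\tag{7}$$

We glue these local potentials with a partition of unity $\chi_i$, equal to 1 on $M_i$. In $Z_e$ only $\chi_i$ and $\chi_j$ are nonzero, and

$$\chi_j=1-\chi_i=\frac1h\int_{-z_c}^{z}\frac{dz}{\varepsilon}.\tag{8}$$

Away from the contacts we normalize the weights $(D+1-|x-x_i|)_+/\operatorname{dist}(x,M_i)$. Between the cores, for $1/8<\rho<1/4$, we interpolate between the two choices with a cutoff in $\rho$. By condition 1, a point outside the $Z_e$ is close to at most one core. Together with condition 2, this gives $|\nabla\chi_i|\le C$ outside the $Z_e$.

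Inside $Z_e$ we have $\partial_z\chi_j=1/(\varepsilon h)$, $|\nabla_y\chi_j|\le C\rho/h$ and $z_c\le Ch$. Hence, for any $V(y)$,

$$\int_{Z_e}\varepsilon|V\nabla\chi_j|^2\le\|V\|_h^2+C\int|V|^2dy.\tag{9}$$

The function $\psi=\phi-\sum\chi_i(\theta_i+\zeta_i)$ vanishes on the cores, and

$$E-\nabla\psi=\sum_i\chi_i(A+\nabla\theta_i+\nabla\zeta_i)+\sum_i(\theta_i+\zeta_i)\nabla\chi_i.\tag{10}$$

Call a field negligible if its squared norm is at most $C(1+\delta^2)q(E)$. The first sum in (10) is negligible by (3) and (6).

In $Z_e$ the second sum equals $(\theta_j-\theta_i+\zeta_j-\zeta_i)\nabla\chi_j$. It differs from $(v_e+u_e)\nabla\chi_j$ by a negligible field. For the $\theta$ terms, use (7), $|\nabla\chi_j|\le C/h$ and

$$\int_{Z_e}\frac{|x-p_e|}{h^2}\le C\int\frac{\rho+l}{h}\,dy\le C .$$

For the $\zeta$ terms, use the one-dimensional inequality

$$\int|\zeta_j(y,z)-\zeta_j(y,z_c)|^2dz\le Ch^2\int|\partial_z\zeta_j|^2dz$$

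and its analogue for $\zeta_i$. Now apply $U_e$ to (10). Since $U_e(\nabla\psi)=0$, the Schwarz inequality gives (4). In particular $\sum|v_e|^2<\infty$.

Outside the $Z_e$, the field $\sum\zeta_i\nabla\chi_i$ is negligible. Because $\sum\nabla\chi_i=0$, we may at each point replace $\theta_i$ by $\theta_i-\theta_m$, where $m$ labels the nearest center. By condition 3, this is a sum of at most $J$ differences across nearby contacts. By (7), each has modulus at most $|v_e|+C\alpha_e$. Up to a negligible field, the outer part of (10) therefore has squared norm at most $C\sum|v_e|^2$.

It follows that $\nabla\psi\in K$. The trace theorem and (3) give $\sum\int|u_e|^2dy\le C\delta^2q(E)$. Adding the squared norms inside and outside the $Z_e$, and using (9) and (4), we obtain (5). ∎

We record three consequences. The trace map takes $H^1(M_i)$ into $L^4(\partial M_i)$, so (1) and (3) give

$$\sum_e\big(\|u_e\|_h^2+|\langle u_e,1\rangle_h|^2\big)\le C\delta^2\rho_0^{-1}q(E).\tag{11}$$

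Next, suppose that $U_e\perp1$ for all $e$. Pairing $U_e-v_e-u_e$ with 1 and using (4) and (11) gives

$$\sum_e|v_e|^2\le C\Big(\frac{\delta^2}{\rho_0\Lambda^2}+1+\delta^2\Big)q(E).\tag{12}$$

Finally, the construction commutes with lattice translations. Lemma 2 thus holds for Bloch fields, with sums and integrals taken over one cell. For $k\ne0$ in the first Brillouin zone, $\int|A|^2\le q(E)/k^2$. Subtracting a static field $\nabla\sum m_i\chi_i$ changes neither $A$, $\zeta_i$ nor $q$, and the constants $m_i$ can be chosen so that each $\theta_i$ has zero mean on $M_i$. Then (6) gives $\sum|v_e|^2\le Cq(E)/k^2$. By (1), (4) and (5),

$$\operatorname{dist}(E,\ker L(k))\le\Big(\sum_e\|u_e\|_h^2\Big)^{1/2}+C\Big(\frac{\sqrt\Lambda}{|k|}+\delta\Big)\sqrt{q(E)},\tag{13}$$

where $L(k)$ is the Bloch operator.

*Proof of Theorem 1.* – Let $X$ consist of the constants. Let $Y$ be spanned by $W=\eta(\rho)\nabla\chi$, where $\chi$ is given by (8) between the two cores for $\rho<1/4$, and $W=0$ elsewhere. The cutoff $\eta$ equals 1 for $\rho\le1/8$ and 0 for $\rho\ge1/4$.

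This field vanishes in the metal and has $U_e(W)=1$. Its curl $\nabla\eta\times\nabla\chi$ is bounded uniformly in $l$. Hence $q(W)\le C$, and by (1) condition (a) holds with $\mu_-=C/\Lambda$.

If $U_e\perp1$, then $\|U_e\|_h\le\|U_e-v_e\|_h$. Inserting (4), (11) and (12) into (5) gives

$$\operatorname{dist}(E,K)^2\le C\,(1+\delta^2+\delta^2/\rho_0)\,q(E).$$

Since $\delta^4\le l$, the bracket is bounded, and (b) holds with $\mu_+=1/C$. Lemma 1 yields the gap and the band count.

It remains to bound all gaps of a periodic packing. Write $L=T^*T$ with $TE=(\nabla\times E,\ \delta^{-1}1_ME)$. The positive values of $\sqrt\mu$ form the positive spectrum of the self-adjoint first-order operator

$$\mathcal M=\begin{pmatrix}0&T^*\\T&0\end{pmatrix}.$$

Let $\nu(k)$ be the least such value at wave vector $k\ne0$. By (11) and (13), $\nu(k)\ge|k|/(C\sqrt\Lambda)$. The wave vector enters $\mathcal M$ through a bounded term linear in $k$, so the spectrum moves continuously with $k$. As $\nu$ is locally bounded away from zero, it is continuous for $k\ne0$.

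To see that $\nu(k)\to0$, take a unit vector $a\perp k$ and the trial field

$$E=e^{ik\cdot x}\Big[a-\nabla\sum_i\chi_i\,a\cdot(x-x_i)\Big].$$

The bracket is periodic and curl-free, vanishes in the cores, and has mean $a$. So $q(E)=O(k^2)$ at fixed $l$. The unweighted overlap of $E$ with $ae^{ik\cdot x}$ is the cell volume, whereas that of any Bloch gradient is zero. Hence $\operatorname{dist}(E,\ker L(k))\ge1/C$, and $\nu(k)\to0$. The spectrum therefore contains all of $0\le\sqrt\mu\le1/(C\sqrt\Lambda)$.

On the other hand, cut off a plane wave of any frequency smoothly to a fixed ball in the host. The result satisfies $\|(\mathcal M-\sqrt\mu)\Psi\|\le C\|\Psi\|$, so no gap in $\sqrt\mu$ is longer than $2C$. Every gap thus has $\omega_+/\omega_-\le C\sqrt\Lambda$, which is the asserted bound. ∎

*Proof of Theorem 2.* – Now $\delta\ge1/C$. Put $\mu_n=(2n+1)\rho_0/(2\delta^2)$, which is the value of $\mu$ at $\omega_n$, and $R=\rho_0^{1/3}$. Any positive power of $\rho_0$, multiplied by any power of $\Lambda$, is $O(\Lambda^{-2})$.

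*Step 1: the half-space modes.* For a function $f$ on the plane, let $[f]^2$ be the least Dirichlet integral of an extension to $z>0$. The Sobolev trace inequality reads $\|f\|_{L^4}\le C[f]$. With $x'=x+\rho_0\hat z$ and solid spherical harmonics $S_{pm}$, put

$$F_{pm}\propto|x'|^{-1}S_{pm}\big(2\rho_0x'/|x'|^2-\hat z\big).$$

These Kelvin transforms are harmonic for $z>0$, and on $z=0$ they obey $-\partial_zF_{pm}=(2p+1)\rho_0wF_{pm}$. They are the modes obtained by Hankel transformation in [10].

On $z=0$ the argument of $S_{pm}$ is a stereographic projection onto the unit sphere, with area element $4\rho_0^2w^2dy$. The normalized traces $f_{pm}$ therefore form an orthonormal basis of $L^2(w\,dy)$, and

$$\Big[\sum a_{pm}f_{pm}\Big]^2=\rho_0\sum(2p+1)|a_{pm}|^2.\tag{14}$$

For $p\le n$ one has $|F_{pm}|+|x||\nabla F_{pm}|\le C\rho_0/|x|$. Explicitly,

$$f_{p0}=\rho_0\sqrt{(2p+1)w/\pi}\;P_p(t),\qquad t=(\rho^2-\rho_0^2)\,w .$$

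Using $\int_{-1}^1P_p(t)(1-t)^{-1/2}dt=2\sqrt2/(2p+1)$, we find

$$\langle f_{p0},1\rangle_h=\gamma_p+O(\rho_0),\qquad\gamma_p^2=\frac{4\pi}{2p+1},$$

while $\langle f_{pm},1\rangle_h=0$ for $m\ne0$. The gap will be set by

$$\sigma=\frac{\gamma_n^2}{\|1\|_h^2}=\frac{4}{(2n+1)\Lambda}+O(\Lambda^{-2}).$$

*Step 2: condition (a).* Let $f$ lie in the span of the $f_{pm}$ with $p\le n$, which has dimension $N=(n+1)^2$. Cut its harmonic extension off smoothly between $|x|=R/2$ and $|x|=R$. Call the result $\tilde F$ and its trace $\tilde f$.

Use the depth $|z|-z_c(\rho)$ as the half-space coordinate in each core. Within distance $R$ this changes Dirichlet integrals by a factor $1+O(R)$. Define a potential equal to $\tilde F/2$ in $M_j$, to $-\tilde F/2$ in $M_i$, to $\tilde f\,(\chi_j-\frac12)$ in $Z_e$, and to zero elsewhere. The gradients $W$ of these potentials form $Y$.

Then $U_e(W)=\tilde f$. The cutoff causes relative errors $O(\rho_0/R)$, so

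$$q(W)=[1+O(R)]\,\frac{[f]^2}{2\delta^2},\qquad\|\tilde f\|_h^2=[1+O(R)]\sum|a_{pm}|^2.\tag{15}$$

By (14), condition (a) holds with $\mu_-=\mu_n(1+CR)$.

*Step 3: flattening a general field.* We claim that there are functions $f_e$ on the plane, linear in the $\zeta_i$, with

$$\sum_e[f_e]^2\le2(1+CR)\,\delta^2q(E),\qquad\sum_e\|u_e-f_e\|_h^2\le\frac{C\Lambda}{R}\,\delta^2q(E).\tag{16}$$

In the flattened half-ball of radius $R$ in $M_i$ at the contact, write $\zeta_i=\zeta^0+\zeta^1$. Here $\zeta^0$ is the projection, in the Dirichlet integral, onto functions vanishing on the hemisphere. Then $\zeta^1$ is harmonic with zero normal derivative on the flat face, and the two Dirichlet integrals add.

Let $f^{(i)}$ be the trace of $\zeta^0$, extended by zero, and set $f_e=f^{(j)}-f^{(i)}$. The half-balls are disjoint, so (3) gives the first bound.

For the second, let $\beta=\|\nabla\zeta_i\|_{L^2(M_i)}$. Sobolev's inequality gives $\|\zeta^1\|_{L^6}\le C\beta$. Even reflection and the mean value property then give $|\zeta^1|\le CR^{-1/2}\beta$ on the flat face for $\rho<R/2$. This region contributes at most $C\Lambda\beta^2/R$. On $\rho>R/2$, the traces $\zeta_i$ and $f^{(i)}$ have $L^4$ norm at most $C\beta$, and $1/h$ has $L^2$ norm at most $C/R$. This region contributes at most $C\beta^2/R$. Summing with (3) proves (16).

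*Step 4: condition (b).* Let $X$ be spanned by the constant 1 and by all $f_{pm}$ with $p\le n$ *except* $f_{n0}$. It has dimension $N$. We show that every $f$ satisfies

$$\operatorname{dist}_h(f,X)^2\le(1-\sigma+C\Lambda^{-2})\,\frac{[f]^2}{(2n+1)\rho_0}.\tag{17}$$

Remove from $f$ the basis components that belong to $X$. What remains is $f'=af_{n0}+f''$, where $f''$ contains only $p>n$. Put $b=[f'']/\sqrt{\rho_0}$. By (14) and $|1/h-w|\le C$,

$$\frac{[f]^2}{\rho_0}\ge(2n+1)|a|^2+b^2,\qquad\|f'\|_h^2\le|a|^2+\frac{b^2}{2n+3}+C[f]^2 .$$

By (1), $|\langle f'',1\rangle_h|\le Cb$. Subtracting the best constant from $f'$ therefore lowers its squared norm by

$$\frac{|\langle f',1\rangle_h|^2}{\|1\|_h^2}\ge(\sigma-C\Lambda^{-2})|a|^2-\frac{C|a|b}{\Lambda}.$$

For any fixed $\tau>0$, the last term has modulus at most $\tau b^2+C_\tau|a|^2\Lambda^{-2}$. Choosing $\tau<\frac1{2n+1}-\frac1{2n+3}$ gives (17) for small $l$.

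Now let $U_e\perp X$ for all $e$. Since $1\in X$,

$$\|U_e\|_h=\operatorname{dist}_h(U_e,X)\le\operatorname{dist}_h(f_e,X)+\|u_e-f_e\|_h+\|U_e-v_e-u_e\|_h .$$

Insert this into (5), and use (4), (12), (16) and (17). The main term is $q(E)/\mu_n$, which is of order $\delta^2q(E)/\rho_0$. Relative to it, the $|v_e|^2$ contribute $O(\Lambda^{-2})$. All other errors are $O(R\sqrt\Lambda)$ or $O(\sqrt{\rho_0})$. Therefore

$$\operatorname{dist}(E,K)^2\le(1-\sigma+C\Lambda^{-2})\,q(E)/\mu_n .$$

Condition (b) holds with $\mu_+=\mu_n(1+\sigma-C\Lambda^{-2})$. Lemma 1 gives the gap and the band count, and taking square roots gives the stated frequencies.

*Step 5: the edges are attained.* Let the packing be periodic and fix $k\ne0$.

For the lower edge, impose the $n^2N_c$ linear conditions that each $f_e$ has no component with $p<n$. Then (13), (14) and (16) give

$$q(E)\ge\mu_n(1-C\Lambda^{-2})\operatorname{dist}(E,\ker L(k))^2 .$$

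So at most $n^2N_c$ positive eigenvalues lie below $\mu_n(1-C\Lambda^{-2})$. But $(n+1)^2N_c-N_s$ of them lie below the gap. This number is larger, because a connected triply periodic network has $N_c\ge N_s+2$. The lower edge is thus at least $\mu_n(1-C\Lambda^{-2})$.

For the upper edge, adjoin one static field $\nabla\sum m_i\chi_i$ to the trial fields of Step 2. This gives a space of dimension $NN_c+1$ modulo $K$. The extra field leaves $q$ unchanged and adds a constant to each voltage. By (2), the squared distance from $K$ is therefore at least $\sum_e\operatorname{dist}_h(\tilde f_e,\mathbb C1)^2$. At each contact,

$$\operatorname{dist}_h(\tilde f,\mathbb C1)^2=[1+O(R)]\sum|a_{pm}|^2-\frac{\big|\sum_p\gamma_pa_{p0}\big|^2}{\|1\|_h^2}.$$

As in Step 4, the last term is at most $(\sigma+C\Lambda^{-2})|a_{n0}|^2+\tau\sum_{p<n}|a_{p0}|^2$ for any fixed $\tau>0$ and small $l$. Take $\tau<2/(2n+1)$. Then (14) and (15) bound the Rayleigh quotient on this space by $\mu_n(1+\sigma+C\Lambda^{-2})$. Only $NN_c$ eigenvalues lie below the gap, so the min–max principle gives the same bound for the upper edge. ∎

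***Outlook and conclusions.*** – The figures of 9%, 40% and 60% found for particular crystals of metallic spheres [1,3,4] are not limits of the material system. The fcc crystal of coated Drude spheres approaches $g_w=200\%$ for any refractive indices, and the logarithmic rate cannot be improved. Neither the number of gaps nor the smallness of the spheres is limited. Stacking faults, which are common in colloidal crystals, create no states in the intervals of Theorems 1 and 2.

Absorption is easily included. If $\omega^2$ in $\varepsilon_s$ is replaced by $\omega(\omega+i\Gamma)$, the operator $\mathcal M$, in frequency units, acquires a term $-i\Gamma P$. Here $P$ is the orthogonal projection onto the component describing the current. Since $\|P-\frac12\|=\frac12$, the real part of every complex eigenfrequency stays within $\Gamma/2$ of the lossless spectrum. Each gap thus loses at most $\Gamma/2$ on either side.

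The results have three limitations.

- They are asymptotic. The constants $C$ have not been evaluated, so no width is certified for a particular radius and coating.
- The gaps lie below the window $0.55\,\omega_p\le\omega\le1.1\,\omega_p$ studied in [1]. In Theorem 1 the wavelength grows with $r_s$. In Theorem 2 the red shift is only a fourth root: for $l_c/r_s=0.01$, $n_c=1.47$ and $n_h=1$, the leading term is $\omega_0\approx0.22\,\omega_p$.
- They assume a local Drude response, which fails for subnanometer coatings. Condition 1 also excludes random packings with arbitrarily close near-contacts.

The main remaining task is to determine how thin a coating is needed in practice. Lemma 1 applies at any finite $l$ and could serve as the basis of such a calculation.
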